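\documentclass[11pt,leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Structural stability under slowly decaying memory]{Structural stability of an ODE under memory with a slowly decaying kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a dissipative ODE $x'=f(x)$ in $\R^d$ which satisfies Axiom A and the strong transversality condition, together with its perturbation
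$$x'(t)=f(x(t))+\varepsilon\int_0^\infty M(s)x(t-s)\,ds,\qquad M\in L^1.$$
If the ODE has no periodic orbits, in particular if it is a Morse--Smale gradient system, then for every integrable kernel and small $\varepsilon$ the flows on the two attractors are topologically conjugate. If it has periodic orbits, the flows are topologically equivalent provided that either $M$ or $M'$ has a finite first moment. This moment condition is sharp, in terms of decay rates, for every such ODE.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}
\noindent We compare the dynamics of the equation
\begin{equation}\label{ode}
x'(t)=f(x(t)),\qquad f\in C^1(\R^d;\R^d),
\end{equation}
with that of the equation with memory
\begin{equation}\label{mem}
x'(t)=f(x(t))+\varepsilon\int_0^\infty M(s)x(t-s)\,ds,\qquad M\in L^1(0,\infty;\R^{d\times d}).
\end{equation}
Our assumptions on the vector field are as follows.
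\begin{itemize}
\item[(1)] There are $R,c>0$ such that $f(p)\cdot p\leq -c|p|^2$ for $|p|\geq R$.
\item[(2)] Equation \eqref{ode} satisfies Axiom A and the strong transversality condition. That is, its nonwandering set is the disjoint union of finitely many hyperbolic equilibria and a compact, possibly empty, hyperbolic set without equilibria in which periodic orbits are dense, and the stable and unstable manifolds of nonwandering orbits meet transversally.
\end{itemize}
Equilibria are not counted as periodic orbits. By (1), equation \eqref{ode} has a global attractor $\cA$. We denote its solution operators by $\varphi_t$.

Let $\cS_\varepsilon$ be the set of bounded solutions $x:\R\to\R^d$ of \eqref{mem}. We give it the topology of uniform convergence on compact sets, which we call the \emph{local topology}, and the shift flow $\sigma_tx=x(t+\cdot)$. For small $\varepsilon$ this is the flow on the global attractor of \eqref{mem}, see Theorem \ref{thm:attr}. The paper has three main results.

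\begin{thm}\label{thm:A}
Assume {\rm(1)--(2)} and let \eqref{ode} have no periodic orbits. There are $\varepsilon_0,C>0$, depending only on $f$, such that whenever $|\varepsilon|\,\|M\|_{L^1}\leq\varepsilon_0$ there is a homeomorphism $h:\cA\to\cS_\varepsilon$ with
$$
h(\varphi_t(p))=\sigma_th(p),\qquad |h(p)(t)-\varphi_t(p)|\leq C|\varepsilon|\,\|M\|_{L^1}\qquad\text{for }p\in\cA,\ t\in\R.
$$
\end{thm}

For systems with periodic orbits we measure the kernel by
\begin{equation}\label{star}
\|M\|_*=\inf_{M=M_1+M_2}\left\{\int_0^\infty(1+s)|M_1(s)|\,ds+\int_0^\infty|M_2(s)|\,ds+\int_0^\infty s\,|dM_2|(s)\right\},
\end{equation}
where $M_2$ has locally bounded variation on $(0,\infty)$ and $|dM_2|$ is its variation measure. This norm is finite if $M$ is integrable and either $M$ or $M'$ has a finite first moment. It is also finite for every integrable kernel whose entries are eventually monotone, because $\int_0^\infty s\,|dk|(s)=\int_0^\infty k(s)\,ds$ for nonincreasing integrable $k$.

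\begin{thm}\label{thm:B}
Assume {\rm(1)--(2)}. There are $\varepsilon_0,C>0$, depending only on $f$, such that whenever $|\varepsilon|\,\|M\|_*\leq\varepsilon_0$ the flows on $\cA$ and $\cS_\varepsilon$ are topologically equivalent. More precisely, there are a homeomorphism $h:\cA\to\cS_\varepsilon$ and increasing $C^1$ diffeomorphisms $\theta_p$ of $\R$ with $\theta_p(0)=0$ such that for $p\in\cA$ and $t\in\R$
$$
h(\varphi_t(p))=\sigma_{\theta_p(t)}h(p),\qquad |h(p)(\theta_p(t))-\varphi_t(p)|+|\log\theta_p'(t)|\leq C|\varepsilon|\,\|M\|_{L^1}.
$$
\end{thm}

\begin{thm}\label{thm:C}
Assume {\rm(1)--(2)} and let \eqref{ode} have a periodic orbit. Let $k:[0,\infty)\to(0,\infty)$ be nonincreasing and integrable with $\int_0^\infty sk(s)\,ds=\infty$. There is a smooth scalar function $m$ with $|m|+|m'|\leq k$ such that, for $M=mI$ and all sufficiently small $\varepsilon\neq0$, no homeomorphism $\cA\to\cS_\varepsilon$ maps orbits onto orbits.
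\end{thm}

Thus, under (1)--(2), the phase portrait survives every small integrable memory \emph{if and only if} the ODE has no periodic orbit. If it has one, consider the kernels with $|M(s)|=O((1+s)^{-a})$ and $|M'(s)|=O((1+s)^{-b})$, where $a>1$. The portrait survives for all kernels of this class if and only if $\max\{a,b\}>2$. In particular it survives for $M(s)=(1+s)^{-a}M_0$ with any $a>1$ and any matrix $M_0$. Sharpness refers here to classes given by decay bounds. We do not claim that every individual kernel with $\|M\|_*=\infty$ destroys the portrait.

Our starting point is the theorem of Kalita and Zgliczy\'nski \cite{KZ}. They assume (1)--(2) for $f=\nabla F$ with $F\in C^3$, require that $M$ decays exponentially and that $\int_0^\infty M(s)\,ds$ is symmetric, and prove that the graph of connections between equilibria does not change for small $\varepsilon$. They ask about polynomially decaying kernels, leave open whether the symmetry can be removed, and expect stability for dynamics more general than gradient. The theorems above settle these three points. Already in the setting of \cite{KZ}, Theorem \ref{thm:A} replaces the equality of graphs by a conjugacy of flows, see Corollary \ref{cor:grad}.

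Without memory, Theorem \ref{thm:B} is a version of the structural stability theorem of Robbin and Robinson \cite{Robbin,Rob1,Rob2}, and on closed manifolds assumption (2) is necessary for $C^1$ structural stability \cite{Hayashi}. For bounded delays, Kurzweil's theorem places the complete solutions on a $d$-dimensional invariant manifold, where the classical theory applies. We refer to \cite{HMO} for this result and for Oliva's stability theorem for Morse--Smale maps. Such a reduction rests on a spectral gap, which slowly decaying kernels do not provide. Stability of the connection graph of Morse--Smale semigroups is studied in \cite{BCCP,BCLR}, and shadowing in \cite{ACT}. Conjugacies between spaces of complete orbits of endomorphisms are constructed in \cite{BK}. For generalized hyperbolic diffeomorphisms of Banach spaces, Tikhomirov \cite{Tikh} obtains semiconjugacies in both directions, and a conjugacy for a product model. Gimeno, de la Llave and Yang \cite{GLY} prove persistence of hyperbolic solutions of an ODE under functional perturbations by working with whole trajectories, as we do. Our problem also includes the connecting orbits, which need not be hyperbolic and whose continuations are not unique. These continuations must be chosen consistently and must exhaust the perturbed attractor.

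The proof of Theorems \ref{thm:A} and \ref{thm:B} has three steps.
\begin{itemize}
\item[(A)] Transversality implies that a linear Hamiltonian system along any pseudo-orbit has a unique bounded solution for every bounded forcing, cf. Theorem \ref{thm:linear}. This singles out one solution of the linearized equation.
\item[(B)] Integrating this choice deforms each orbit into a pseudo-orbit with a prescribed defect, in a way that is reversible and commutes with changes of time, cf. Lemmas \ref{lem:W} and \ref{lem:flow}.
\item[(C)] The contraction principle selects the defect which equals the memory term. Reversibility makes the resulting map bijective, cf. Theorem \ref{thm:general}.
\end{itemize}
Theorem \ref{thm:general} applies to isolated invariant sets and to nonlinear Lipschitz functionals of the past. It needs neither a Lyapunov function nor invariant manifolds for \eqref{mem}.

Several ideas in this scheme come from earlier work. The linear form of strong transversality is due to Ma\~n\'e \cite{Mane}. Its relation to bounded solutions of adjoint and inhomogeneous equations is developed in \cite{Palmer,PPT}. The solution chosen in (A) is formally the one of least $L^2$ norm, as in the least squares shadowing method \cite{WHB}. Step (B) follows the proof of Ehresmann's fibration theorem and Moser's path method \cite{Moser}. The use of the uniform distance between whole orbits goes back to \cite{Robbin}, and the passage from $C^2$ to $C^1$ by smoothing to \cite{Rob2}. The kernel in Theorem \ref{thm:C} is a sum of smoothed feedback terms of Pyragas type \cite{Pyragas}, and it exploits the known fact that a long delay creates coexisting periodic solutions \cite{YP}.

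Sections \ref{sec:norm} and \ref{sec:setup} contain the preliminaries. Step (A) is carried out in Section \ref{sec:linear}, and steps (B) and (C) in Section \ref{sec:cont}. Theorem \ref{thm:C} is proved in Section \ref{sec:sharp}. The Appendix identifies $\cS_\varepsilon$ with the attractor.

\section{The memory functional and its norms.}\label{sec:norm}
We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|$ for the supremum norm, and $C_b$ for spaces of bounded continuous functions. The history of a function $x$ at time $t$ is $x^t(s)=x(t-s)$, $s\geq0$.

Fix a compact set $N\subset\R^d$ and put $V=1+\max_N|f|$. Let $\cK$ be the set of $V$-Lipschitz functions $\phi:[0,\infty)\to N$, with the local topology. A \emph{memory functional} is a continuous map $G:\cK\to\R^d$, and $\|G\|=\sup_\cK|G|$. We need two Lipschitz constants of $G$. One of them also controls changes of time.

\begin{df}\label{df:lip}
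We denote by $\Lip_1G$ the least $\ell\in[0,\infty]$ such that
\begin{equation}\label{eq:lip}
|G(\phi_1)-G(\phi_2)|\leq\ell\left(\|\phi_1-\phi_2\circ\beta\|+\|\log\beta'\|\right)
\end{equation}
for all $\phi_1,\phi_2\in\cK$ and all increasing $C^1$ diffeomorphisms $\beta$ of $[0,\infty)$ with $\|\log\beta'\|\leq1$. We denote by $\Lip_0G$ the least $\ell$ for which \eqref{eq:lip} holds with $\beta=\mathrm{id}$.
\end{df}

\begin{lem}\label{lem:kernel}
The map $G_M(\phi)=\int_0^\infty M(s)\phi(s)\,ds$ is a memory functional. With $C$ depending only on $N$ and $V$, we have
$$
\|G_M\|\leq C\|M\|_{L^1},\qquad \Lip_0G_M\leq\|M\|_{L^1},\qquad \Lip_1G_M\leq C\|M\|_*.
$$
\end{lem}
\begin{proof}
Continuity follows by dominated convergence, and the first two bounds are immediate. We have $|G_M(\phi_1)-G_M(\phi_2\circ\beta)|\leq\|M\|_{L^1}\|\phi_1-\phi_2\circ\beta\|$ and $\|M\|_{L^1}\leq\|M\|_*$. So it remains to estimate $G_M(\phi\circ\beta)-G_M(\phi)$ for $\phi\in\cK$. Put $\vartheta=\|\log\beta'\|\leq1$ and let $M=M_1+M_2$ as in \eqref{star}. Since $|\beta(s)-s|\leq2\vartheta s$,
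$$
|G_{M_1}(\phi\circ\beta)-G_{M_1}(\phi)|\leq2V\vartheta\int_0^\infty s|M_1(s)|\,ds.
$$
For $M_2$ we move the change of time onto the kernel. With $\alpha=\beta^{-1}$,
$$
G_{M_2}(\phi\circ\beta)-G_{M_2}(\phi)=\int_0^\infty\big(M_2(\alpha(s))\alpha'(s)-M_2(s)\big)\phi(s)\,ds.
$$
By Tonelli's theorem, the $L^1$ norm of the expression in parentheses is at most
\begin{align*}
&\int_0^\infty|M_2(\alpha(s))|\,\alpha'(s)\left|1-\frac1{\alpha'(s)}\right|ds+\int_0^\infty|dM_2|\big([e^{-\vartheta}s,e^{\vartheta}s]\big)\,ds\\
&\qquad\leq2\vartheta\|M_2\|_{L^1}+(e^\vartheta-e^{-\vartheta})\int_0^\infty s\,|dM_2|(s).
\end{align*}
As $e^\vartheta-e^{-\vartheta}\leq3\vartheta$ and $\phi$ has values in $N$, the third bound follows.
\end{proof}

\begin{rem}
The same proof applies to $G(\phi)=\int_0^\infty M(s)\Phi(\phi(0),\phi(s))\,ds$ with locally Lipschitz $\Phi$, with constants depending on $\Phi$. It also applies when $M_1(s)\,ds$ is replaced by a finite matrix measure, which covers discrete delays.
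\end{rem}

\section{Setting of the problem and complete solutions.}\label{sec:setup}

\subsection{Uniform bound and the attractor.}
\begin{lem}\label{lem:bound}
Assume {\rm(1)} and $|\varepsilon|\,\|M\|_{L^1}\leq c/2$. Then $\|x\|\leq R$ for all $x\in\cS_\varepsilon$, and $\cS_\varepsilon$ is compact.
\end{lem}
\begin{proof}
Suppose that $\rho=\|x\|>R$. Whenever $|x(t)|>\max\{R,3\rho/4\}$, we have
$$
\frac{d}{dt}|x(t)|\leq-c|x(t)|+\frac{c\rho}2\leq-\frac{c\rho}4.
$$
Starting from one such time and going backward, we find that $x$ is unbounded, which is a contradiction. Compactness follows from the Arzel\`a--Ascoli theorem and dominated convergence.
\end{proof}

We consider two phase spaces for the initial value problem for \eqref{mem}.
\begin{itemize}
\item[(a)] For any $M\in L^1$, the space $\cX=C_b([0,\infty);\R^d)$ with the local topology. The state at time $t$ is $x^t$. We call a subset of $\cX$ \emph{admissible} if it is bounded in the supremum norm.
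\item[(b)] If $|M|\leq Ck$ for a positive nonincreasing integrable function $k$, the Hilbert space $\cX_k=\R^d\times L^2((0,\infty),k(s)\,ds;\R^d)$. The state is $(x(t),x^t)$. We call $B\subset\cX_k$ \emph{admissible} if it is bounded and
$$
\lim_{t\to\infty}\ \sup_{(p,\phi)\in B}\int_0^\infty k(t+s)|\phi(s)|^2\,ds=0.
$$
\end{itemize}
Compact subsets of $\cX_k$ are admissible. If $k(t+s)\leq e^{-\omega t}k(s)$ for some $\omega>0$, then all bounded subsets are admissible. The following theorem is proved in the Appendix.

\begin{thm}\label{thm:attr}
Assume {\rm(1)} and $|\varepsilon|\,\|M\|_{L^1}\leq c/2$. In both phase spaces, solutions of \eqref{mem} are unique and exist for all $t\geq0$. The map which sends $x\in\cS_\varepsilon$ to its state at time $0$ is a homeomorphism onto a compact invariant set $\cA_\varepsilon$, and it conjugates the shift with the solution semigroup. The set $\cA_\varepsilon$ attracts every admissible set.
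\end{thm}

\begin{rem}\label{rem:KZ}
The phase space of \cite{KZ} is defined by a positive definite matrix weight $A(s)$ with bounded condition number, $A'\leq-C_AA$ and $|M|\leq C\lambda_{\min}(A)$. Put $k=\operatorname{tr}A$. The Dafermos change of variables $(p,\phi)\mapsto(\phi-p,p)$ is an isomorphism of $\cX_k$ onto that space, and $k'\leq-C_Ak$. So in that case $\cA_\varepsilon$ attracts all bounded sets and is the global attractor considered in \cite{KZ}.

For a polynomial weight $k$, no compact set attracts all bounded subsets of $\cX_k$, even if $\varepsilon=0$. Indeed, for any $t$, a history of norm one supported far enough in the past leaves at time $t$ a distant tail of norm close to one, whereas elements of a compact set have uniformly small tails.
\end{rem}

\subsection{Transversality and the adjoint equation.}
A compact set $N$ is \emph{isolating} if every solution $\gamma:\R\to N$ of \eqref{ode} has values in the interior of $N$. To treat Theorems \ref{thm:A} and \ref{thm:B} together we use a parameter $\kappa\in\{0,1\}$. Changes of time are allowed only if $\kappa=1$.

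\begin{df}\label{df:T}
Condition $(T_\kappa)$ holds on $N$ if, for every solution $\gamma:\R\to N$ of \eqref{ode}, the only bounded function $\psi:\R\to\R^d$ with
$$
\psi'=-Df(\gamma)^\top\psi,\qquad \kappa\,f(\gamma)\cdot\psi\equiv0
$$
is $\psi=0$.
\end{df}

\begin{lem}\label{lem:T}
Assume {\rm(1)--(2)}. The ball $N=\overline B(0,R+1)$ is isolating and $(T_1)$ holds on it. If \eqref{ode} has no periodic orbits, then $(T_0)$ holds on it.
\end{lem}
\begin{proof}
The ball is isolating by Lemma \ref{lem:bound} with $\varepsilon=0$. Let $\gamma,\psi$ be as in Definition \ref{df:T} and put $p=\gamma(0)\in\cA$. Define
$$
E^\pm(p)=\{v\in\R^d:\ D\varphi_t(p)v\to0\text{ as }t\to\pm\infty\}.
$$
We use the following standard facts on Axiom A flows, see \cite{FH}. The point $p$ lies on the stable manifold $W^s$ of some nonwandering orbit and on the unstable manifold $W^u$ of some nonwandering orbit. Moreover $T_pW^s\subset E^+(p)+\R f(p)$ and $T_pW^u\subset E^-(p)+\R f(p)$, and the summand $\R f(p)$ can be omitted if the orbit in question is an equilibrium. In the absence of periodic orbits all nonwandering orbits are equilibria. In both cases of the lemma, transversality therefore gives
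$$
E^+(p)+E^-(p)+\R\,\kappa f(p)=\R^d.
$$
For any $v$ the product $\psi(t)\cdot D\varphi_t(p)v$ is constant. As $\psi$ is bounded, $\psi(0)$ is orthogonal to $E^\pm(p)$. It is also orthogonal to $\kappa f(p)$, so $\psi(0)=0$.
\end{proof}

\section{Continuation of transversality to pseudo-orbits.}\label{sec:linear}
In this section and the next, $N$ is an isolating set on which $(T_\kappa)$ holds. Only the values of $f$ near $N$ matter, so we may suppose that $f$ has compact support. A \emph{$\delta$-orbit} is a $C^1$ function $x:\R\to N$ with $\|x'-f(x)\|\leq\delta$. By the Arzel\`a--Ascoli theorem, any sequence of $\delta_n$-orbits with $\delta_n\to0$ has a subsequence which converges locally to a solution $\gamma:\R\to N$ of \eqref{ode}.

For $B\in\R^{d\times d}$ and $b,p\in\R^d$ define
$$
H(B,b)=\begin{pmatrix}B&-\kappa\,bb^\top\\-I&-B^\top\end{pmatrix},\qquad H_f(p)=H(Df(p),f(p)).
$$
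These matrices are Hamiltonian: $JH=-H^\top J$ for $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$.

\begin{lem}\label{lem:liouville}
If $\gamma:\R\to N$ solves \eqref{ode}, then $z'=H_f(\gamma)z$ has no nonzero bounded solution.
\end{lem}
\begin{proof}
Let $z=(v,\psi)$ be a bounded solution. Then
\begin{equation}\label{eq:monotone}
(v\cdot\psi)'=-|v|^2-\kappa\,(f(\gamma)\cdot\psi)^2.
\end{equation}
Since $v\cdot\psi$ is bounded, $v\in L^2(\R)$. Hence $v$ tends to zero along some sequence of times tending to $+\infty$, and along one tending to $-\infty$. The monotone function $v\cdot\psi$ therefore vanishes identically. By \eqref{eq:monotone}, $v=0$ and $\kappa f(\gamma)\cdot\psi=0$. The equation for $\psi$ becomes $\psi'=-Df(\gamma)^\top\psi$, and $(T_\kappa)$ gives $\psi=0$.
\end{proof}

\begin{thm}\label{thm:linear}
There are $\delta_0\in(0,1]$ and $K\geq1$ such that for every $\delta_0$-orbit $x$:
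\begin{itemize}
\item[(i)] $\dist(x(t),\R^d\setminus N)\geq\delta_0$ for all $t$,
\item[(ii)] for every $w\in C_b(\R;\R^{2d})$ the equation $z'=H_f(x)z+w$ has exactly one bounded solution, and $\|z\|\leq K\|w\|$.
\end{itemize}
\end{thm}
\begin{proof}
If (i) failed for arbitrarily small $\delta_0$, then after shifting time and passing to a limit we would obtain a solution $\gamma:\R\to N$ with $\gamma(0)\in\partial N$. This is impossible.

Write $L_xz=z'-H_f(x)z$. We claim that for small $\delta_0$ and large $K$
\begin{equation}\label{eq:apriori}
\|z\|\leq K\|L_xz\|\quad\text{for all bounded }z\in C^1(\R;\R^{2d}).
\end{equation}
Otherwise there are $(1/n)$-orbits $x_n$ and functions $z_n$ with $\|z_n\|=1$ and $\|L_{x_n}z_n\|\to0$. After shifting time, $|z_n(0)|\geq1/2$. The derivatives $z_n'$ are uniformly bounded. So a subsequence of $(x_n,z_n)$ converges locally to a pair $(\gamma,z)$ which contradicts Lemma \ref{lem:liouville}.

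It remains to prove existence. Let $C_0$ be the space of continuous functions $\R\to\R^{2d}$ vanishing at infinity, and let $C_0^1=\{z\in C_0: z'\in C_0\}$. By \eqref{eq:apriori} the operator $L_x:C_0^1\to C_0$ is bounded below, so its range is closed. A functional which annihilates the range is a finite vector measure $\zeta$ with $\zeta'=-H_f(x)^\top\zeta$ in the sense of distributions. Then $\zeta'$ is a finite measure. Hence $\zeta$ is a bounded function and, by the equation, it is of class $C^1$. Since $H_f(x)$ is Hamiltonian, $L_x(J^{-1}\zeta)=0$, and \eqref{eq:apriori} yields $\zeta=0$. Thus $L_x$ maps $C^1_0$ onto $C_0$.

For $w\in C_b$ take $w_n\in C_0$ with $\|w_n\|\leq\|w\|$ and $w_n\to w$ locally. The corresponding solutions and their derivatives are uniformly bounded, and a subsequence converges locally to the required solution.
\end{proof}

\section{Continuation of complete solutions.}\label{sec:cont}
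Throughout this section $C$ denotes constants which depend only on $f$, $N$ and $\kappa$.

\subsection{Choice of constants and smoothing of the vector field.}
Fix $\varrho\in(0,\min\{\delta_0,1/2\}]$ so small that
\begin{equation}\label{eq:rho}
|e^rH(B,b)-H_f(\bar p)|\leq\frac1{2K}
\end{equation}
whenever $p,\bar p\in N$ and each of $|r|$, $|p-\bar p|$, $|B-Df(p)|$, $|b-f(p)|$ is at most $\varrho$. Let $\eta\in(0,\varrho/3]$. We will impose on $\eta$ two further conditions, both of the form $C\eta\leq1$. Given $\eta$, choose a smooth vector field $g$ and a number $\delta>0$ with
\begin{equation}\label{eq:g}
\|g-f\|\leq\delta\leq\eta,\qquad\|Dg-Df\|\leq\eta,\qquad\delta\|D^2g\|\leq1.
\end{equation}
To see that this is possible, let $g$ be the mollification of $f$ at a scale $s$ and let $\delta=s(1+\|Df\|)$. Then $\|g-f\|\leq\delta$. Since $Df$ is uniformly continuous, $\|Dg-Df\|\to0$ and $s\|D^2g\|\to0$ as $s\to0$. We stress that the constants $C$ below do not depend on $\eta$, $\delta$ or $g$. The defects will be taken from the ball
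$$
Y=\{y\in C_b(\R;\R^d):\ \|y\|\leq2\delta\}.
$$

\subsection{Curves with a clock and their reparameterization.}
Let $E=C_b(\R;\R^d)\times C_b(\R;\R)$ with the norm $\|(X,r)\|=\|X\|+\|r\|$. For $u=(X,r)\in E$ put
$$
\tau_u(t)=\int_0^te^{r(s)}\,ds,\qquad[u]=X\circ\tau_u^{-1}.
$$
Thus $[u]$ is the curve $X$ parameterized by the time shown on the clock $\tau_u$. A \emph{reparameterization} is an increasing $C^1$ diffeomorphism $\alpha$ of $\R$ with bounded $\log\alpha'$. It acts on $E$ by the affine isometry
$$
\alpha^*(X,r)=(X\circ\alpha,\ r\circ\alpha+\log\alpha').
$$
Directly from the definitions,
\begin{equation}\label{eq:action}
\begin{gathered}
\tau_{\alpha^*u}=\tau_u\circ\alpha-\tau_u(\alpha(0)),\qquad[\alpha^*u]=\sigma_{\tau_u(\alpha(0))}[u],\\
u=\tau_u^*([u],0),\qquad(\tau_u^{-1})^*u=([u],0).
\end{gathered}
\end{equation}
Let $\cU\subset E$ be the union of the open balls of radius $\varrho$ centered at all $\bar u$ for which $[\bar u]$ is a $\delta_0$-orbit. This set is invariant under reparameterizations. By Theorem \ref{thm:linear}(i), if $(X,r)\in\cU$ then $X$ has values in $N$.

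\subsection{The deformation equation.}
For $\lambda\in[0,1]$, $u=(X,r)\in\cU$ and $y\in Y$ put $b=g(X)+\lambda y$ and $\widehat H=H(Dg(X),b)$.

\begin{lem}\label{lem:solve}
For every $w\in C_b(\R;\R^{2d})$ the equation
\begin{equation}\label{eq:z}
e^{-r}z'=\widehat Hz+w
\end{equation}
has exactly one bounded solution, and $\|z\|\leq4K\|w\|$.
\end{lem}
\begin{proof}
By the chain rule, $z$ solves \eqref{eq:z} for the data $(u,y,w)$ if and only if $z\circ\alpha$ solves it for $(\alpha^*u,y\circ\alpha,w\circ\alpha)$. We may therefore suppose that $\|u-(x,0)\|<\varrho$ for a $\delta_0$-orbit $x$. Since $\|b-f(X)\|\leq3\delta\leq\varrho$, inequality \eqref{eq:rho} gives $\|e^r\widehat H-H_f(x)\|\leq1/(2K)$. Write the equation as
$$
z'=H_f(x)z+(e^r\widehat H-H_f(x))z+e^rw.
$$
By Theorem \ref{thm:linear}(ii) and the contraction principle it has a unique bounded solution, and $\|z\|\leq2Ke^{\varrho}\|w\|\leq4K\|w\|$.
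\end{proof}

Let $z=(v,\psi)$ be the bounded solution of \eqref{eq:z} with $w=(y,0)$, and define
$$
W(\lambda,u,y)=(v,a)\in E,\qquad a=-\kappa\,b\cdot\psi.
$$
The first row of \eqref{eq:z} reads
\begin{equation}\label{eq:row}
v'=e^r\left(Dg(X)v+ab+y\right).
\end{equation}

\begin{lem}\label{lem:W}
The map $W:[0,1]\times\cU\times Y\to E$ has the following properties.
\begin{itemize}
\item[(i)] $\|W\|\leq C\delta$, and $W$ is Lipschitz with constant $C$.
\item[(ii)] $W(\lambda,\alpha^*u,y\circ\alpha)=W(\lambda,u,y)\circ\alpha$ for every reparameterization $\alpha$.
\item[(iii)] If $(u_n,y_n)\to(u,y)$ locally, with all these pairs in $\cU\times Y$, then $W(\lambda,u_n,y_n)\to W(\lambda,u,y)$ locally.
\end{itemize}
\end{lem}
\begin{proof}
The bound in (i) follows from Lemma \ref{lem:solve}. For two arguments of $W$ put $\Delta=|\lambda_1-\lambda_2|+\|u_1-u_2\|+\|y_1-y_2\|$. As $W$ is bounded, we may suppose that $\Delta\leq1$. The difference of the corresponding solutions satisfies
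$$
e^{-r_1}(z_1-z_2)'=\widehat H_1(z_1-z_2)+\big(\widehat H_1-e^{r_2-r_1}\widehat H_2\big)z_2+\big(w_1-e^{r_2-r_1}w_2\big).
$$
Here $\|\widehat H_1-e^{r_2-r_1}\widehat H_2\|\leq C(1+\|D^2g\|)\Delta$, $\|z_2\|\leq C\delta$ and $\|w_1-e^{r_2-r_1}w_2\|\leq C\Delta$. Lemma \ref{lem:solve} and the last inequality in \eqref{eq:g} give $\|z_1-z_2\|\leq C\Delta$. Also $\|b_1-b_2\|\leq C\Delta$, and (i) follows.

Assertion (ii) follows from the chain rule and the uniqueness in Lemma \ref{lem:solve}. In (iii), the solutions $z_n$ are uniformly bounded and locally equicontinuous. Every local limit point is a bounded solution of the limit equation, and this solution is unique.
\end{proof}

For fixed $y\in Y$ consider the ordinary differential equation in $E$
\begin{equation}\label{eq:deform}
\frac{d}{d\lambda}u_\lambda=W(\lambda,u_\lambda,y),\qquad u_\lambda\in\cU,\quad\lambda\in[0,1].
\end{equation}
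We call its solutions \emph{$y$-paths}. Lemma \ref{lem:W}(i)--(ii) has two consequences that we use repeatedly.
\begin{itemize}
\item[(U)] Two $y$-paths which agree at one value of $\lambda$ coincide.
\item[(R)] If $u_\lambda$ is a $y$-path, then $\alpha^*u_\lambda$ is a $(y\circ\alpha)$-path.
\end{itemize}
Our first condition on $\eta$ is that the bound in Lemma \ref{lem:W}(i) gives $\|W\|\leq\varrho/2$.

\begin{lem}\label{lem:flow}
Let $y\in Y$, $\lambda_0\in\{0,1\}$, and let $x:\R\to N$ solve $x'=g(x)+\lambda_0y$. There is a $y$-path $u_\lambda=(X_\lambda,r_\lambda)$ with $u_{\lambda_0}=(x,0)$. For all $\lambda\in[0,1]$ it satisfies $\|u_\lambda-(x,0)\|\leq\varrho/2$ and
\begin{equation}\label{eq:defect}
X_\lambda'=e^{r_\lambda}\left(g(X_\lambda)+\lambda y\right).
\end{equation}
In particular, all histories of $[u_\lambda]$ belong to $\cK$. If $\kappa=0$, then $r_\lambda=0$.
\end{lem}
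\begin{proof}
The function $x$ is a $3\delta$-orbit and $3\delta\leq\delta_0$. So $\cU$ contains the open ball of radius $\varrho$ about $(x,0)$. Since $\|W\|\leq\varrho/2$, the Picard iterates stay within $\varrho/2$ of $(x,0)$ and converge to a solution on $[0,1]$. For fixed $t$ consider
$$
X_\lambda(t)-X_\lambda(0)-\int_0^te^{r_\lambda}\left(g(X_\lambda)+\lambda y\right)ds.
$$
This expression vanishes at $\lambda_0$. Its derivative in $\lambda$ is $v(t)-v(0)-\int_0^te^{r_\lambda}(Dg(X_\lambda)v+ab+y)\,ds$, which is zero by \eqref{eq:row}. This proves \eqref{eq:defect}. It follows that $\|[u_\lambda]'\|\leq\max_N|f|+3\delta\leq V$. Finally, if $\kappa=0$ then $a=0$.
\end{proof}

Let $\mathcal Z$ be the set of solutions $\gamma:\R\to N$ of $\gamma'=g(\gamma)$. It is compact in the local topology. For $\gamma\in\mathcal Z$ and $y\in Y$ let $\Theta(\gamma,y)$ be the value at $\lambda=1$ of the $y$-path which starts at $(\gamma,0)$.

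\begin{lem}\label{lem:theta}
We have $\|\Theta(\gamma,y_1)-\Theta(\gamma,y_2)\|\leq C\|y_1-y_2\|$. The map $\Theta:\mathcal Z\times Y\to E$ is continuous when all three spaces carry the local topology.
\end{lem}
\begin{proof}
The estimate follows from Lemma \ref{lem:W}(i) and the Gronwall lemma. The Picard iterates
$$
u^{(0)}_\lambda=(\gamma,0),\qquad u^{(j+1)}_\lambda=(\gamma,0)+\int_0^\lambda W(\mu,u^{(j)}_\mu,y)\,d\mu
$$
converge in the norm of $E$, uniformly in $(\lambda,\gamma,y)$. By induction, Lemma \ref{lem:W}(iii) and dominated convergence, each $u_\lambda^{(j)}$ depends continuously on $(\gamma,y)$ in the local topologies. Hence so does the limit.
\end{proof}

\subsection{Construction of the homeomorphism.}
For a memory functional $G$ let $\cS(G)$ be the set of $V$-Lipschitz solutions $x:\R\to N$ of
$$
x'(t)=f(x(t))+G(x^t),
$$
with the local topology.

\begin{thm}\label{thm:general}
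Let $f\in C^1$, and let $N$ be an isolating set on which $(T_\kappa)$ holds. There are $\delta,C>0$ with the following property. For every memory functional $G$ with $\|G\|\leq\delta$ and $\Lip_\kappa G\leq\delta$ there are a homeomorphism $h:\cS(0)\to\cS(G)$ and reparameterizations $\theta_x$ with $\theta_x(0)=0$ such that, for $x\in\cS(0)$ and $t\in\R$,
$$
h(\sigma_tx)=\sigma_{\theta_x(t)}h(x),\qquad\|h(x)\circ\theta_x-x\|+\|\log\theta_x'\|\leq C\|G\|.
$$
If $\kappa=0$, then $\theta_x=\mathrm{id}$.
\end{thm}
\begin{proof}
We use $\delta$ from \eqref{eq:g}, and compare both $\cS(G)$ and $\cS(0)$ with $\mathcal Z$. Put
$$
Q(\phi)=G(\phi)+f(\phi(0))-g(\phi(0)).
$$
Then $\|Q\|\leq2\delta$ and $\Lip_\kappa Q\leq2\eta$, and the equation defining $\cS(G)$ is $x'(t)=g(x(t))+Q(x^t)$.

\textbf{Step 1. The memory term as a defect.} For $u\in E$ such that the histories of $[u]$ belong to $\cK$, define $P_G(u)\in Y$ by
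$$
P_G(u)(t)=Q\big([u]^{\tau_u(t)}\big).
$$
By \eqref{eq:action},
\begin{equation}\label{eq:Pcov}
P_G(\alpha^*u)=P_G(u)\circ\alpha.
\end{equation}
Let $u_i=(X_i,r_i)$, $i=1,2$, belong to the range of $\Theta$, so that $\|r_1-r_2\|\leq1$. Fix $t$ and write $\tau_i=\tau_{u_i}$ and $\phi_i=[u_i]^{\tau_i(t)}$. Define a diffeomorphism $\beta$ of $[0,\infty)$ by
$$
\beta\big(\tau_1(t)-\tau_1(\xi)\big)=\tau_2(t)-\tau_2(\xi)\quad\text{for }\xi\leq t.
$$
At $s=\tau_1(t)-\tau_1(\xi)$ we have $\phi_1(s)=X_1(\xi)$, $\phi_2(\beta(s))=X_2(\xi)$ and $\log\beta'(s)=r_2(\xi)-r_1(\xi)$. If $\kappa=0$, then $\beta=\mathrm{id}$. In both cases Definition \ref{df:lip} yields
\begin{equation}\label{eq:Plip}
\|P_G(u_1)-P_G(u_2)\|\leq2\eta\|u_1-u_2\|.
\end{equation}
The map $P_G$ is also continuous on the range of $\Theta$ in the local topologies. Indeed, if $u_n\to u$ locally in this range, then $\tau_{u_n}\to\tau_u$, $\tau_{u_n}^{-1}\to\tau_u^{-1}$ and $[u_n]\to[u]$ locally. By continuity of $Q$, $P_G(u_n)(t_n)\to P_G(u)(t)$ whenever $t_n\to t$.

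\textbf{Step 2. The fixed point.} By \eqref{eq:Plip} and Lemma \ref{lem:theta}, the map $y\mapsto P_G(\Theta(\gamma,y))$ of $Y$ into itself has Lipschitz constant $C\eta$. Our second and last condition on $\eta$ is that this constant is at most $1/2$. Let $y_G(\gamma)$ be the unique fixed point, and put
$$
u_G(\gamma)=\Theta(\gamma,y_G(\gamma)),\qquad h_G(\gamma)=[u_G(\gamma)].
$$
Equation \eqref{eq:defect} with $\lambda=1$ shows that $h_G(\gamma)\in\cS(G)$. The iterates of the contraction starting from $y=0$ are continuous in $\gamma$ in the local topologies, and they converge in norm uniformly in $\gamma$. Hence $y_G$, $u_G$ and $h_G:\mathcal Z\to\cS(G)$ are continuous in the local topologies.

Let $\alpha$ be the translation by $t$. By (R), \eqref{eq:Pcov} and the uniqueness of the fixed point, $u_G(\sigma_t\gamma)=\alpha^*u_G(\gamma)$. Therefore \eqref{eq:action} gives
\begin{equation}\label{eq:equiv}
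h_G(\sigma_t\gamma)=\sigma_{\tau_{u_G(\gamma)}(t)}h_G(\gamma).
\end{equation}

\textbf{Step 3. Bijectivity.} Let $x\in\cS(G)$ and $y=P_G(x,0)$, so that $x'=g(x)+y$. By Lemma \ref{lem:flow} there is a $y$-path $\tilde u_\lambda$ with $\tilde u_1=(x,0)$. By \eqref{eq:defect} with $\lambda=0$, the curve $\gamma=[\tilde u_0]$ belongs to $\mathcal Z$. We show that $\gamma$ is the unique preimage of $x$.

Let $\alpha=\tau_{\tilde u_0}^{-1}$, so that $\alpha(0)=0$. By (R), $\alpha^*\tilde u_\lambda$ is a $(y\circ\alpha)$-path, and it starts at $(\gamma,0)$. Hence $\Theta(\gamma,y\circ\alpha)=\alpha^*(x,0)$. By \eqref{eq:Pcov}, $P_G(\alpha^*(x,0))=y\circ\alpha$. So $y\circ\alpha=y_G(\gamma)$, and $h_G(\gamma)=[\alpha^*(x,0)]=x$.

Conversely, suppose that $h_G(\hat\gamma)=x$, and now put $\alpha=\tau_{u_G(\hat\gamma)}$. Then $u_G(\hat\gamma)=\alpha^*(x,0)$ and $y_G(\hat\gamma)=P_G(u_G(\hat\gamma))=y\circ\alpha$. The path which defines $u_G(\hat\gamma)$ and the path $\alpha^*\tilde u_\lambda$ are thus $(y\circ\alpha)$-paths which agree at $\lambda=1$. By (U), $(\hat\gamma,0)=\alpha^*\tilde u_0$. Since $\alpha(0)=0$, we get $\hat\gamma=[\tilde u_0]=\gamma$.

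So $h_G$ is a continuous bijection of the compact space $\mathcal Z$ onto the metrizable space $\cS(G)$, and hence a homeomorphism.

\textbf{Step 4. Comparison with $G=0$.} The construction applies also to $G=0$, and we put $h=h_G\circ h_0^{-1}$. Let $x=h_0(\gamma)$ and $\theta_x=\tau_{u_G(\gamma)}\circ\tau_{u_0(\gamma)}^{-1}$. This is the identity if $\kappa=0$. Formula \eqref{eq:equiv} gives $h(\sigma_tx)=\sigma_{\theta_x(t)}h(x)$. Since $\|P_G(u)-P_0(u)\|\leq\|G\|$, the fixed points of the two contractions satisfy $\|y_G(\gamma)-y_0(\gamma)\|\leq2\|G\|$. By Lemma \ref{lem:theta},
$$
\|h(x)\circ\theta_x-x\|+\|\log\theta_x'\|=\|u_G(\gamma)-u_0(\gamma)\|\leq C\|G\|,
$$
which is the required estimate.
\end{proof}

\subsection{Application to the equation with linear memory.}
\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Take $N=\overline B(0,R+1)$ and $G=\varepsilon G_M$. Let $\kappa=0$ for Theorem \ref{thm:A} and $\kappa=1$ for Theorem \ref{thm:B}. By Lemmas \ref{lem:T} and \ref{lem:kernel}, Theorem \ref{thm:general} applies if $\varepsilon_0$ is small. Take also $\varepsilon_0\leq\min\{c/2,1/R\}$. By Lemma \ref{lem:bound}, every $x\in\cS_\varepsilon$ then has values in $N$ and is $V$-Lipschitz, so $\cS(G)=\cS_\varepsilon$. It remains to identify $\cA$ with $\cS(0)$ by the conjugacy $p\mapsto(t\mapsto\varphi_t(p))$.
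\end{proof}

By Remark \ref{rem:KZ}, the next statement contains the main theorem of \cite{KZ}.

\begin{cor}\label{cor:grad}
Let $f=\nabla F$ with $F\in C^2(\R^d)$ satisfy {\rm(1)}. Let its equilibria be hyperbolic, with transversal stable and unstable manifolds. There is $\varepsilon_0>0$ such that, if $|\varepsilon|\,\|M\|_{L^1}\leq\varepsilon_0$, the flow on $\cA_\varepsilon$ is topologically conjugate to the flow on $\cA$. In particular $\cA_\varepsilon$ consists of finitely many equilibria and their connections, the connection graphs coincide, and the corresponding sets of connecting orbits are homeomorphic. Moreover, for every solution with initial data in $\cX$ or $\cX_k$, $x(t)$ converges to an equilibrium of \eqref{mem} as $t\to\infty$.
\end{cor}
\begin{proof}
The nonwandering set of a gradient flow consists of equilibria. These are isolated and lie in a compact set, so (2) holds and there are no periodic orbits. Theorems \ref{thm:A} and \ref{thm:attr} give all assertions but the last.

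Extend a solution $x$ to negative times by the constant $x(0)$. As shown in the Appendix, its forward orbit under the shift is precompact in the local topology and its $\omega$-limit set lies in $\cS_\varepsilon$. We use two facts from \cite[Sections 5 and 6]{Benaim}. First, the $\omega$-limit set of a precompact orbit is connected and internally chain transitive. Second, if a flow has a strict Lyapunov function which takes finitely many values on the equilibria, then every internally chain transitive set consists of equilibria. The flow on $\cS_\varepsilon$ has such a function, namely $-F\circ h^{-1}$. So the $\omega$-limit set is a single equilibrium.
\end{proof}

\section{Loss of stability near a periodic orbit.}\label{sec:sharp}
In this section we prove Theorem \ref{thm:C}. By (2), every periodic orbit of \eqref{ode} is hyperbolic, and so it has a neighborhood which contains no other complete orbit. We will produce a periodic orbit in $\cS_\varepsilon$ without this property.

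\subsection{Response of the frequency to a periodic forcing.}
Let $\gamma$ be a periodic solution of \eqref{ode} with minimal period $T>0$. Denote by $C_T$ and $C^1_T$ the spaces of continuous and $C^1$ functions $\R\to\R^d$ of period $T$. The Floquet multiplier $1$ is algebraically simple. Hence the $T$-periodic solutions of the variational equation are the multiples of $\gamma'$, and those of the adjoint equation are the multiples of a function $\psi$ with $\psi\cdot\gamma'\equiv1$. Put $\langle y\rangle=\frac1T\int_0^T\psi\cdot y\,dt$.

\begin{lem}\label{lem:response}
There are a closed ball $B\subset C_T$ about zero and bounded Lipschitz maps $U:B\to C^1_T$ and $\omega:B\to\R$ such that
$$
(1+\omega(y))\,U(y)'=f(U(y))+y,\qquad U(0)=\gamma,\qquad\omega(y)=\langle y\rangle+o(\|y\|)\ \text{ as }y\to0.
$$
\end{lem}
\begin{proof}
The map
$$
C^1_T\times\R\ni(U,\omega)\mapsto\Big((1+\omega)U'-f(U),\ \int_0^T(U-\gamma)\cdot\gamma'\,dt\Big)\in C_T\times\R
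$$
is $C^1$ and vanishes at $(\gamma,0)$. Its derivative there is $(v,a)\mapsto(v'-Df(\gamma)v+a\gamma',\int_0^Tv\cdot\gamma'\,dt)$. By the Fredholm alternative, the range of $v\mapsto v'-Df(\gamma)v$ is $\{y:\langle y\rangle=0\}$, and its kernel is $\R\gamma'$. As $\langle\gamma'\rangle=1$, the derivative is invertible, and the preimage of $(y,0)$ has $a=\langle y\rangle$. The lemma follows from the inverse function theorem.
\end{proof}

For a scalar kernel $m\in L^1$ and $\nu\in[0,1]$ define an operator on $C_T$ by
$$
(\Gamma_\nu v)(t)=\int_0^\infty m(s)\,v(t-(1+\nu)s)\,ds.
$$
Its norm is at most $\|m\|_{L^1}$, and $\nu\mapsto\Gamma_\nu v$ is continuous for every $v\in C_T$. If $y\in B$ satisfies
\begin{equation}\label{eq:bif}
y=\varepsilon\Gamma_\nu U(y)\qquad\text{and}\qquad\omega(y)=\nu,
\end{equation}
then $x(t)=U(y)((1+\nu)t)$ solves \eqref{mem} with $M=mI$ and has period $T/(1+\nu)$.

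\subsection{Construction of the kernel.}
Choose $\chi\in C_c^\infty(0,T)$ with $\chi\geq0$ and $\int\chi=1$, and put $w=\int_0^T\chi(s)\gamma'(\cdot-s)\,ds$. We take the support of $\chi$ so close to zero that $\langle w\rangle\geq1/2$.

\begin{lem}\label{lem:m}
Let $k$ be as in Theorem \ref{thm:C}. There are a smooth function $m$ with $|m|+|m'|\leq Ck$ for some $C$, a decreasing sequence of positive numbers $\nu_n\to0$, and numbers $\Sigma_n$ with $(-1)^n\Sigma_n\geq n$, such that
$$
\Gamma_0\gamma=0\qquad\text{and}\qquad\frac{\Gamma_{\nu_n}\gamma}{\nu_n\Sigma_n}\to w\ \text{ in }C_T.
$$
\end{lem}
\begin{proof}
Put $k_j=k((j+1)T)$. By monotonicity, $\sum k_j<\infty$ and $\sum jk_j=\infty$. We look for $m$ in the form
$$
m(s)=\sum_{j\geq1}a_j\big(\chi(s)-\chi(s-jT)\big),\qquad|a_j|\leq k_j.
$$
On $[jT,(j+1)T]$ with $j\geq1$ we have $|m|+|m'|\leq Ck_j\leq Ck$. On $[0,T]$ we have $|m|+|m'|\leq Ck$ because $k\geq k(T)>0$ there. Since $\gamma$ is $T$-periodic, $\Gamma_\nu\gamma=\sum_ja_jD_j(\nu)$, where
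$$
D_j(\nu)(t)=\int_0^T\chi(s)\Big(\gamma\big(t-(1+\nu)s\big)-\gamma\big(t-(1+\nu)s-\nu jT\big)\Big)\,ds.
$$
We have $D_j(0)=0$ and $\|D_j(\nu)\|\leq2\|\gamma\|$. For each $j$, $D_j(\nu)/\nu\to jTw$ in $C_T$ as $\nu\to0$.

We choose the coefficients in blocks, starting from $I_0=0$ and $\nu_0=1$. Suppose that $a_j$ is defined for $j\leq I_{n-1}$. Put $a_j=(-1)^nk_j$ for $I_{n-1}<j\leq J_n$, where $J_n$ is so large that
$$
\Sigma_n=T\sum_{j\leq J_n}ja_j\quad\text{satisfies}\quad(-1)^n\Sigma_n\geq n.
$$
Next choose $\nu_n\in(0,\nu_{n-1}/2)$ with $\|\sum_{j\leq J_n}a_jD_j(\nu_n)-\nu_n\Sigma_nw\|\leq\nu_n$. Finally choose $I_n>J_n$ with $2\|\gamma\|\sum_{j>I_n}k_j\leq\nu_n$, and put $a_j=0$ for $J_n<j\leq I_n$. Whatever the later choices are, $\|\Gamma_{\nu_n}\gamma-\nu_n\Sigma_nw\|\leq2\nu_n$. The lemma follows because $|\Sigma_n|\to\infty$.
\end{proof}

\subsection{Accumulation of periodic orbits.}
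\begin{proof}[Proof of Theorem \ref{thm:C}]
Take $m$ from Lemma \ref{lem:m}. The constant in the bound $|m|+|m'|\leq Ck$ can be absorbed into $\varepsilon$. Let $L$ be the product of $\|m\|_{L^1}$ and the Lipschitz constant of $U$. Fix $\varepsilon\neq0$ so small that $y\mapsto\varepsilon\Gamma_\nu U(y)$ maps $B$ into itself for all $\nu$, and
$$
L|\varepsilon|\leq\frac12,\qquad2L|\varepsilon|\,\|\psi\|\,\|w\|\leq\frac14.
$$
Then the first equation in \eqref{eq:bif} has a unique solution $y_\nu\in B$, which is continuous in $\nu$. From $\|y_\nu-\varepsilon\Gamma_\nu\gamma\|\leq L|\varepsilon|\,\|y_\nu\|$ we get
$$
\|y_\nu\|\leq2|\varepsilon|\,\|\Gamma_\nu\gamma\|,\qquad\|y_\nu-\varepsilon\Gamma_\nu\gamma\|\leq2L\varepsilon^2\|\Gamma_\nu\gamma\|.
$$
In particular $y_\nu\to0$ as $\nu\to0$. Lemmas \ref{lem:response} and \ref{lem:m} now give
$$
\limsup_{n\to\infty}\left|\frac{\omega(y_{\nu_n})}{\varepsilon\nu_n\Sigma_n}-\langle w\rangle\right|\leq2L|\varepsilon|\,\|\psi\|\,\|w\|\leq\frac14.
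$$
Since $\langle w\rangle\geq1/2$, the ratios $\omega(y_{\nu_n})/\nu_n$ eventually alternate in sign and tend to infinity in absolute value. So for all large $n$ the continuous function $\nu\mapsto\omega(y_\nu)-\nu$ has a zero $\nu_n^*\in(\nu_{n+1},\nu_n)$.

By \eqref{eq:bif}, the functions $x_n(t)=U(y_{\nu_n^*})((1+\nu_n^*)t)$ belong to $\cS_\varepsilon$. So does $\gamma$, because $\Gamma_0\gamma=0$. The function $x_n$ has the period $T/(1+\nu_n^*)<T$, so it is not a shift of $\gamma$. On the other hand, $U(y_{\nu_n^*})\to\gamma$ uniformly and $\nu_n^*\to0$. Hence every neighborhood in $\cS_\varepsilon$ of the orbit of $\gamma$ contains the whole orbit of $x_n$ for large $n$. The preimage of the orbit of $\gamma$ under a homeomorphism which maps orbits onto orbits would be a periodic orbit of \eqref{ode} with other complete orbits in each of its neighborhoods. This contradicts hyperbolicity.
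\end{proof}

\section{Appendix: Attraction in the phase space.}
\begin{proof}[Proof of Theorem \ref{thm:attr}]
For an initial history $\phi$, equation \eqref{mem} becomes the Volterra equation
\begin{equation}\label{eq:volterra}
x'(t)=f(x(t))+\varepsilon\int_0^tM(s)x(t-s)\,ds+q(t),\qquad q(t)=\varepsilon\int_0^\infty M(t+s)\phi(s)\,ds.
\end{equation}
In case (a) we have $|q(t)|\leq|\varepsilon|\,\|\phi\|\int_t^\infty|M|$. In case (b), the Cauchy--Schwarz inequality and the monotonicity of $k$ give
$$
|q(t)|\leq C|\varepsilon|\Big(\int_t^\infty k\Big)^{1/2}\Big(\int_0^\infty k|\phi|^2\Big)^{1/2}.
$$
In both cases $q$ is bounded and tends to zero, uniformly on admissible sets. It is continuous for bounded $\phi$ by the continuity of translations in $L^1$, and for general $\phi$ in case (b) by density.

Local existence and uniqueness for \eqref{eq:volterra} follow by Picard iteration. Let $\rho=1+\max\{|x(0)|,R,2\|q\|/c\}$. At a first time with $|x(t)|=\rho$ we would have $\frac{d}{dt}|x|\leq-c\rho/2+\|q\|<0$, which is impossible. So the solutions are global, and $x$ and $x'$ are bounded on $[0,\infty)$ uniformly on admissible sets.

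The map which sends $x\in\cS_\varepsilon$ to its state at time $0$ is continuous, in case (b) by Lemma \ref{lem:bound} and dominated convergence. By forward uniqueness it is injective and intertwines the shift with the semigroup. Since $\cS_\varepsilon$ is compact, it is a homeomorphism onto a compact invariant set $\cA_\varepsilon$.

Let $x_n$ be solutions with initial data in one admissible set, let $\phi_n$ be their initial histories, and let $t_n\to\infty$. A subsequence of $x_n(t_n+\cdot)$ converges locally to a bounded function $x:\R\to\R^d$. Passing to the limit in the integrated form of \eqref{eq:volterra} by dominated convergence, we find that $x\in\cS_\varepsilon$. This proves attraction in case (a). In case (b) we have in addition
\begin{align*}
\int_0^\infty k(s)|x_n^{t_n}(s)-x^0(s)|^2\,ds&\leq\int_0^{t_n}k(s)|x_n(t_n-s)-x(-s)|^2\,ds\\
&\quad+2\int_0^\infty k(t_n+s)|\phi_n(s)|^2\,ds+2R^2\int_{t_n}^\infty k(s)\,ds.
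\end{align*}
The first term tends to zero by dominated convergence, the second by admissibility, and the third because $k$ is integrable. So the states converge in $\cX_k$ along the subsequence to a point of $\cA_\varepsilon$, which proves attraction.
\end{proof}

\end{document}
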